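\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,times,cite}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vv}{\bm{v}}
\newcommand{\ff}{\bm{f}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dn}{\partial_{\bm n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\tc}{\widetilde c}
\newcommand{\tw}{\widetilde w}
\newcommand{\tv}{\widetilde{\bm v}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

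\begin{document}

\title{Boundedness and Collapse in a Three-Dimensional Navier--Stokes--Cahn--Hilliard System with Chemotaxis:\\
The Critical Strength of Logistic Degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a three-dimensional Navier--Stokes--Cahn--Hilliard system with a singular potential, coupled to a chemical concentration $\sigma$ that undergoes Keller--Segel cross diffusion of strength $\chi$ and logistic degradation $-\kappa\sigma^2$. Global weak solutions are known to exist, and we ask whether $\sigma$ stays bounded. We prove that it does, for every weak solution and regardless of possible singularities of the velocity, if $\kappa>\max\{0,\frac13\chi^2-\frac49|\chi|\}$. For every $\kappa>0$, the times at which $\sigma$ is unbounded form a set of Hausdorff dimension less than $\frac12$. We then show that the constant $\frac13$ is optimal when body forces of the Leray--Hopf class are admitted. If $\kappa\le\lambda_0\chi^2$ with $\lambda_0<\frac13$ and $|\chi|$ is large, there are smooth data and a force, both arbitrarily small in the energy norms, for which $\sigma$ blows up at the rate $(T-t)^{-1}$, while the phase field remains in $[-\frac12,\frac12]$. Hence the singular potential and the logistic term, even together, do not exclude chemotactic collapse. The force is smooth before the blow-up time and singular at that time. The construction alternates chemotactic aggregation with an incompressible stirring that keeps the signal bounded.
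\end{abstract}

\section{Introduction}

Diffuse interface models describe a binary mixture through an order parameter that varies continuously across a thin layer. In applications such as tumor growth, the mixture carries a dissolved substance, which drifts along the gradient of the order parameter and in turn modifies the chemical potential. This feedback is of Keller--Segel type, so one has to ask whether the substance can concentrate without bound in finite time.

We address this question for the system
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\vv+\vv\cdot\nabla\vv-\dv(2\eta(\varphi)D\vv)+\nabla P=(\mu+\chi\sigma)\nabla\varphi+\ff,\qquad \dv\vv=0,\label{ns}\\
&\partial_t\varphi+\vv\cdot\nabla\varphi=\dv(m(\varphi)\nabla\mu)+S(\varphi,\sigma),\label{ch}\\
&\mu=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma,\label{mu}\\
&\partial_t\sigma+\vv\cdot\nabla\sigma-\Delta\sigma+\chi\dv(\sigma\nabla\varphi)=\beta(\varphi)\sigma-\kappa\sigma^2,\label{sig}
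\end{align}
\end{subequations}
in $\Omega\times(0,T)$, where $\Omega\subset\R^3$ is a bounded smooth domain. The boundary and initial conditions are
\begin{equation}\label{bic}
\vv=\bm0,\quad \dn\varphi=\dn\mu=\dn\sigma=0\ \text{ on }\partial\Omega\times(0,T),\qquad
(\vv,\varphi,\sigma)|_{t=0}=(\vv_0,\varphi_0,\sigma_0).
\end{equation}
The unknowns are the velocity $\vv$, the pressure $P$, the phase field $\varphi$, the chemical potential $\mu$ and the concentration $\sigma\ge0$. The symmetric gradient of $\vv$ is $D\vv$, and $\ff$ is a body force. The model case for $\Psi$ is the Flory--Huggins potential
\[
\Psi(r)=\frac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\theta_0}2r^2,\qquad 0<\theta<\theta_0 .
\]

Two features of \eqref{sys} work against aggregation. The singular potential confines the chemotactic signal $\varphi$ to $[-1,1]$, and the term $-\kappa\sigma^2$ penalizes large concentrations. Rocca, Schimperna and Signori \cite{RSS} used both to construct global weak solutions of the fluid-free system. Their three-dimensional regularity results require $\chi^2/\kappa$ to be small. Nonlinear sensitivities, attractors, and very weak solutions without degradation were treated in \cite{Sch}, \cite{SS} and \cite{LRS}, respectively. Giorgini, He and Wu \cite{GHW1} introduced the full system \eqref{sys} with $\ff=\bm0$ and proved the existence of global weak solutions for all $\kappa>0$ and $\chi\in\R$. They raised the problem of the regularity and boundedness of these solutions. In two dimensions they later showed, for a closely related model, that $\sigma$ stays bounded even without degradation \cite{GHW2}. In three dimensions the velocity of a weak solution is only known to be in the Leray--Hopf class, and to our knowledge neither boundedness nor blow-up of $\sigma$ has been established for \eqref{sys}.

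For comparison, consider the parabolic--elliptic Keller--Segel system in three dimensions,
\begin{equation}\label{KS}
\partial_t\rho=\Delta\rho-\dv(\rho\nabla c)-\lambda\rho^2,\qquad -\Delta c=\rho .
\end{equation}
Its solutions are global for $\lambda\ge\frac13$ \cite{TW,KSt}. After work of Fuest \cite{Fu} in higher dimensions, Liu, Wang and Zhou \cite{LWZ} proved blow-up for every $\lambda<\frac13$. Their solutions have an unbounded signal $c$, so they cannot be transplanted to \eqref{sys}. Incompressible flows, for their part, have been studied mainly as a means of suppressing blow-up \cite{KX,BH}; see \cite{W20} for a flow with a point source that affects the critical mass.

Our purpose is to find how strong the degradation in \eqref{sys} must be to keep $\sigma$ bounded. Theorem \ref{T1} shows that $\kappa>\max\{0,\frac13\chi^2-\frac49|\chi|\}$ suffices for \emph{every} weak solution, in particular for those of \cite{GHW1}. It also bounds the set of singular times for every $\kappa>0$. Theorem \ref{T2} shows that collapse does occur for $\kappa\le\lambda_0\chi^2$, $\lambda_0<\frac13$, and large $|\chi|$, under an arbitrarily small force in $L^1(0,T;\bm L^2(\Omega))$. The critical degradation rate is therefore asymptotic to $\chi^2/3$ (Corollary \ref{cor}). The force is singular at the blow-up time, and we do not prove blow-up for $\ff=\bm0$.

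We now describe the ideas. The boundedness proof rests on the $L^p$ argument of Tello and Winkler \cite{TW}. To apply it to an arbitrary weak solution, we renormalize \eqref{sig} in the sense of DiPerna and Lions \cite{DL}, using the semigroup commutator of Ambrosio and Trevisan \cite{AT}. A one-sided estimate for $\chi\Delta\varphi$ replaces the elliptic equation in \eqref{KS}, and the bound $|\varphi|\le1$ gives the gain $\frac49|\chi|$.

The main novelty is the collapse mechanism. At small scales the fourth-order equation relaxes much faster than \eqref{sig}. Thus $\rho=\chi^2\sigma$ and $c=\chi\varphi$ approximately solve \eqref{KS} with $\lambda=\kappa/\chi^2$, as long as $\varphi$ stays away from $\pm1$. If diffusion is neglected, a ball of density $a$ and radius $R$ evolves by $a'=(1-\lambda)a^2$ and $R'=-aR/3$. The height of its potential is proportional to $aR^2$, and it grows exactly when $\lambda<\frac13$. A bounded signal cannot grow indefinitely, so we use the flow to dispose of the surplus. Each time the density has been multiplied by a little more than four, the flow assembles a copy of the original droplet with half the radius and four times the density. It scatters the remaining material. Discarded material left in place would form a tail of order $|x|^{-2}$, whose potential diverges logarithmically. We dilute it at the $k$-th stage by the factor $k^{-6}$. This makes the potentials summable and costs only a power of $k$ in the velocity. A level set inequality that is blind to the flow then controls all the discarded material at once.

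Repeating a rescaled block is in the spirit of Scheffer's construction \cite{Sc}, and realizing permutations of small cubes by incompressible flows goes back to \cite{Shn,BG}. Treating diffusion as a perturbation of aggregation is also the starting point of \cite{LWZ}.

Section \ref{S2} contains the notation and the statements. Theorem \ref{T1} is proved in Section \ref{S3}. In Section \ref{S4} we set up the stirring scheme and derive uniform estimates, and in Section \ref{S5} we construct the flow and prove Theorem \ref{T2}. Two auxiliary lemmas are proved in the Appendix.

\section{Main Results}\label{S2}

\subsection{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, and $\overline u$ for the mean of $u$. We put $u_\pm=\max\{\pm u,0\}$ and $H^2_N=\{u\in H^2(\Omega):\dn u=0\}$. The spaces $\bm H$ and $\bm V$ are the closures in $\bm L^2(\Omega)$ and $\bm H^1(\Omega)$ of the smooth, compactly supported, divergence-free fields. The ball of radius $R$ about the origin is $B_R$, and $\Gamma(x)=1/(4\pi|x|)$.

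The Neumann heat semigroup satisfies, for $0<t\le1$ and $1\le p\le q\le\infty$,
\begin{equation}\label{heat}
\|e^{t\Delta}u\|_q+t^{\frac12}\|\nabla e^{t\Delta}u\|_q\le Ct^{-\frac32(\frac1p-\frac1q)}\|u\|_p,\qquad
\|e^{t\Delta}\dv\bm F\|_\infty\le Ct^{-\frac34}\|\bm F\|_6,
\end{equation}
where $\bm F\cdot\bm n=0$ on $\partial\Omega$. See \cite[Lemma 1.3]{W10} for the first estimate; the second follows by duality. For $u\in H^2_N$,
\begin{equation}\label{ell}
\|\nabla u\|_6\le C\|\Delta u\|,\qquad \|\nabla u\|_4^2\le C\|u\|_\infty\|\Delta u\|.
\end{equation}
By scaling, \eqref{heat} and \eqref{ell} hold with the same constants on $r^{-1}(\Omega-x_0)$ for $0<r\le1$. Let $\mathcal Nu$ be the solution with zero mean of $-\Delta\mathcal Nu=u-\overline u$, $\dn\mathcal Nu=0$. The kernel of $\mathcal N$ is bounded by $C|x-y|^{-1}$, and hence
\begin{equation}\label{green}
\|\mathcal Nu\|_\infty\le C\min\big\{\|u\|,\ \|u\|_1^{2/3}\|u\|_\infty^{1/3}\big\}.
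\end{equation}
Finally, for $p>\frac32$ and $\varepsilon>0$, the inequalities of H\"older, Gagliardo--Nirenberg and Young give
\begin{equation}\label{form}
\io|W|u^2\le C\|W\|_p\|u\|^{2-\frac3p}\|u\|_{H^1}^{\frac3p}\le\varepsilon\|u\|_{H^1}^2+C_\varepsilon\|W\|_p^{\frac{2p}{2p-3}}\|u\|^2 .
\end{equation}

\subsection{Statement of main results}

Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $\Psi(r)=\Psi_0(r)-\frac{\theta_0}2r^2$ with $\theta_0\in\R$. The function $\Psi_0\in C([-1,1])\cap C^2(-1,1)$ is convex, $\Psi_0'(0)=0$, and $\Psi_0'(r)\to\pm\infty$ as $r\to\pm1$.
\item[(H2)] $\eta,m\in C^1([-1,1])$ are strictly positive.
\item[(H3)] $S(\varphi,\sigma)=-\alpha\varphi+h(\varphi,\sigma)$, where $\alpha\ge0$ and $h$ is bounded and Lipschitz continuous.
\item[(H4)] $\beta\in C^1([-1,1])$ with $|\beta|\le b^*$, $\kappa\ge0$ and $\chi\in\R\setminus\{0\}$.
\end{itemize}
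For the blow-up result we also require:
\begin{itemize}
\item[(H5)] $m\equiv1$, $\Psi\in C^\infty(-1,1)$, and $\eta,h,\beta$ are smooth.
\end{itemize}
The next definition is that of \cite[Definition 2.1]{GHW1}, with a force added.

\begin{definition}\label{def}
Let $\ff\in L^2(0,T;\bm L^{6/5}(\Omega))$, $\vv_0\in\bm H$, $\varphi_0\in H^1(\Omega)$ with $|\varphi_0|\le1$ and $|\overline{\varphi_0}|<1$, and let $\sigma_0\ge0$ with $\sigma_0\ln\sigma_0\in L^1(\Omega)$. A weak solution of \eqref{sys}--\eqref{bic} on $[0,T]$ is a quadruple with $|\varphi|<1$ and $\sigma\ge0$ a.e., and
\begin{align*}
&\vv\in L^\infty(0,T;\bm H)\cap L^2(0,T;\bm V)\cap W^{1,4/3}(0,T;\bm V'),\\
&\varphi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)\cap H^1(0,T;(H^1)'),\quad \mu\in L^2(0,T;H^1),\\
&\Psi'(\varphi)\in L^2(0,T;L^2),\quad \sigma\in L^\infty(0,T;L^1)\cap L^2(0,T;L^2)\cap L^{4/3}(0,T;W^{1,4/3}).
\end{align*}
It satisfies \eqref{ns} in $\bm V'$ and \eqref{ch} in $(H^1)'$ for a.e.\ $t$, with initial values $\vv_0,\varphi_0$. It satisfies \eqref{mu} a.e., and
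\begin{equation}\label{weak}
-\int_0^T\!\!\io\sigma\big(\partial_t\xi+\Delta\xi+(\vv+\chi\nabla\varphi)\cdot\nabla\xi\big)
=\io\sigma_0\xi(0)+\int_0^T\!\!\io(\beta(\varphi)\sigma-\kappa\sigma^2)\xi
\end{equation}
for all $\xi\in C^1([0,T];H^2_N)$ with $\xi(T)=0$.
\end{definition}

By \cite[Theorem 2.1]{GHW1}, weak solutions exist for all such data and all $T>0$ if $\ff=\bm0$, $\kappa>0$, $\alpha>\sup|h|$, $\inf\Psi_0''>0$, and $\Psi_0''$ is monotone near $\pm1$.

We call $t_*\in(0,T]$ a \emph{singular time} if $\sigma$ is not essentially bounded on $\Omega\times I$ for any neighborhood $I$ of $t_*$ in $(0,T]$. For $p>1$ we set
\[
\kappa_p=\frac{p-1}p\,|\chi|\Big(|\chi|-\frac2p\Big),\qquad\text{so that}\qquad \kappa_{3/2}=\frac{\chi^2}3-\frac{4|\chi|}9 .
\]

\begin{theorem}[Boundedness of weak solutions]\label{T1}
Assume (H1)--(H4) and $\kappa>0$. Let $(\vv,\varphi,\mu,\sigma)$ be any weak solution on $[0,T]$, and let $\tau\in(0,T)$.

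(1) If $\kappa>\frac13\chi^2-\frac49|\chi|$, then
\[
\sigma\in L^\infty(\Omega\times(\tau,T))\cap L^2(\tau,T;H^1),\quad \varphi\in L^2(\tau,T;W^{2,6}),\quad \Psi'(\varphi)\in L^2(\tau,T;L^6).
\]
The bound for $\sigma$ depends on the solution only through $\|\mu\|_{L^2(0,T;L^6)}$ and $\|\sigma\|_{L^2(0,T;L^2)}$. If $\sigma_0\in L^\infty(\Omega)$, one may take $\tau=0$, with a bound that depends also on $\|\sigma_0\|_\infty$.

(2) Let $p\in(1,\frac32)$ satisfy $\kappa>\kappa_p$, as is the case for all $p$ close to $1$. Then $\sigma\in L^\infty(\tau,T;L^p)$, and the set $\Sigma$ of singular times satisfies $\mathcal H^{3/2-p}(\Sigma)=0$.
\end{theorem}

In particular, if $\lambda=\kappa/\chi^2\in(0,\frac13)$, the Hausdorff dimension of $\Sigma$ is at most $\frac{1-3\lambda}{2(1-\lambda)}$.

\begin{theorem}[Finite-time collapse]\label{T2}
Assume (H1)--(H5). For each $\lambda_0\in(0,\frac13)$ there is $\chi_0>0$, depending only on $\lambda_0$ and $\Omega$, with the following property. Let
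\[
|\chi|\ge\chi_0,\qquad 0\le\kappa\le\lambda_0\chi^2,
\]
and let $x_*\in\Omega$, $\delta>0$. Then there exist $T\in(0,\delta)$, data $\vv_0=\bm0$, $\varphi_0,\sigma_0\in C_c^\infty(\Omega)$, and a force $\ff\in C^\infty(\overline\Omega\times[0,T);\R^3)$ with
\[
\|\varphi_0\|_{H^1}+\|\sigma_0\|_{4/3}+\|\ff\|_{L^1(0,T;\bm L^2)}+\|\ff\|_{L^2(0,T;\bm L^{6/5})}\le\delta,
\]
for which \eqref{sys}--\eqref{bic} has a weak solution on $[0,T]$ that is smooth on $\overline\Omega\times[0,T)$ and has these properties.

(1) $\sigma$ is unbounded near $(x_*,T)$, and $C^{-1}\le(T-t)\|\sigma(t)\|_\infty\le C$ on $[0,T)$.

(2) $|\varphi|\le\frac12$ in $\Omega\times[0,T)$.

(3) For an absolute constant $N$ and all $q\in[1,\infty]$,
\[
\|\vv(t)\|_q\le C|\ln(T-t)|^N(T-t)^{-\frac12+\frac3{2q}} .
\]
In particular, $\vv\in L^p(0,T;\bm L^q(\Omega))$ whenever $\frac2p+\frac3q>1$.
\end{theorem}

Let $\kappa_*(\chi)$ be the infimum of the numbers $\kappa'>0$ with the following property: for all $\kappa>\kappa'$, all $T$ and all forces as in Definition \ref{def}, every weak solution with bounded $\sigma_0$ has bounded $\sigma$. The two theorems immediately give:

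\begin{corollary}[The critical degradation rate]\label{cor}
Under (H1)--(H5), $\kappa_*(\chi)=0$ for $|\chi|\le\frac43$, and
\[
\lim_{|\chi|\to\infty}\frac{\kappa_*(\chi)}{\chi^2}=\frac13 .
\]
\end{corollary}

\begin{remark}\rm
The corollary shows that Theorem \ref{T2} fails for small $|\chi|$. We do not determine $\kappa_*(\chi)$ exactly for $|\chi|>\frac43$.
\end{remark}

\begin{remark}\rm
In the proof of Theorem \ref{T2} we design $\vv$ and read off $\ff$ from \eqref{ns}. The force is singular at $t=T$. It belongs to the class $L^1(0,T;\bm L^2)$ of the Leray--Hopf theory, which is also the class used for non-uniqueness in \cite{ABC}. Whether $\sigma$ can blow up for $\ff=\bm0$ and small $\kappa$ is not decided here. Theorem \ref{T2} does show that this cannot be excluded by any argument that uses only the energy class of $\vv$, or bounds in $L^p(0,T;\bm L^q)$ with $\frac2p+\frac3q>1$.
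\end{remark}

\section{Boundedness of Weak Solutions}\label{S3}

In this section $(\vv,\varphi,\mu,\sigma)$ is an arbitrary weak solution. The constants do not depend on $\vv$.

\subsection{Renormalization and a one-sided estimate}

The following commutator lemma is proved in Appendix \ref{A1}.

\begin{lemma}\label{Lcomm}
For $\bm b\in\bm V$, $u\in L^2(\Omega)$ and $\delta\in(0,1]$, define $r_\delta$ by
\[
(r_\delta,\xi)=(\bm b\cdot\nabla e^{\delta\Delta}u,\xi)+(u\bm b,\nabla e^{\delta\Delta}\xi),\qquad \xi\in L^\infty(\Omega).
\]
Then $\|r_\delta\|_1\le C\|\nabla\bm b\|\|u\|$, and $r_\delta\to0$ in $L^1(\Omega)$ as $\delta\to0$.
\end{lemma}

For $q>1$ and $n\in\mathbb N$, write $z_n=\min\{z,n\}$ and let $G$ be given by $G(0)=0$, $G'(z)=qz_n^{q-1}$. For $z\ge0$,
\begin{equation}\label{G}
zG'(z)-G(z)=(q-1)z_n^q,\qquad z_n^q\le zz_n^{q-1}\le G(z)\le z^q .
\end{equation}
We put $u=\sigma_n^{q/2}$ and $Y(t)=\io G(\sigma(t))$. Then $\|u\|^2\le Y$, and $Y\uparrow\|\sigma\|_q^q$ as $n\to\infty$.

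\begin{lemma}\label{Lren}
We have $u\in L^2(0,T;H^1)$. For a.e.\ $s<t$, and also for $s=0$ with $\sigma(0)=\sigma_0$,
\begin{align}
&Y(t)+\int_s^t\Big(\frac{4(q-1)}q\|\nabla u\|^2+q\kappa\io\sigma^2\sigma_n^{q-1}\Big)\notag\\
&\qquad\le Y(s)+\int_s^t\Big((q-1)\io(-\chi\Delta\varphi)u^2+qb^*Y\Big).\label{ren}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ell}, $\nabla\varphi\in L^4(\Omega\times(0,T))$. Hence
\[
F:=-\chi\nabla\sigma\cdot\nabla\varphi-\chi\sigma\Delta\varphi+\beta(\varphi)\sigma-\kappa\sigma^2\in L^1(\Omega\times(0,T)).
\]
Green's formula $(\nabla\varphi,\nabla\xi)=-(\Delta\varphi,\xi)$ holds for $\xi\in W^{1,4/3}(\Omega)$ by density. We use it in \eqref{weak}, with test functions in the range of $e^{\delta\Delta}$. The function $\sigma^\delta=e^{\delta\Delta}\sigma$ is then absolutely continuous in time, starts from $e^{\delta\Delta}\sigma_0$, and solves
\[
\partial_t\sigma^\delta+\vv\cdot\nabla\sigma^\delta-\Delta\sigma^\delta=e^{\delta\Delta}F+r_\delta .
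\]
Here $r_\delta$ is the commutator of $\vv$ and $\sigma$. By Lemma \ref{Lcomm} and dominated convergence, the right-hand side tends to $F$ in $L^1(\Omega\times(0,T))$.

At each time, $\sigma^\delta$ is smooth and is either strictly positive on $\overline\Omega$ or identically zero. We may therefore test with the bounded function $G'(\sigma^\delta)$, and the convective term drops out. Letting $\delta\to0$ and using weak lower semicontinuity, we obtain
\[
Y(t)+\frac{4(q-1)}q\int_s^t\|\nabla u\|^2\le Y(s)+\int_s^t\!\!\io FG'(\sigma).
\]
Green's formula with $\xi=G(\sigma)$ gives
\[
\io FG'(\sigma)=\io(-\chi\Delta\varphi)\big(\sigma G'(\sigma)-G(\sigma)\big)+\io(\beta(\varphi)\sigma-\kappa\sigma^2)G'(\sigma),
\]
and \eqref{ren} follows from \eqref{G}.
\end{proof}

\begin{lemma}\label{Lone}
Let $\vartheta\in[0,1)$ and $\delta>0$. There is a function $g\ge0$ with $\|g(t)\|_6\le C(1+\|\mu(t)\|_6)$ such that, for a.e.\ $t$ and all $u\in H^1(\Omega)\cap L^\infty(\Omega)$,
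\begin{equation}\label{one}
\io(-\chi\Delta\varphi)u^2\le(1-\vartheta)\chi^2\io\sigma u^2+(2+\delta)\vartheta|\chi|\,\|\nabla u\|^2+\io gu^2 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(\chi,\varphi,\mu,\Psi(r))$ by $(-\chi,-\varphi,-\mu,\Psi(-r))$ if necessary, we assume $\chi>0$. Equation \eqref{mu} reads
\begin{equation}\label{mu0}
-\Delta\varphi+\Psi_0'(\varphi)=\chi\sigma+\mu+\theta_0\varphi .
\end{equation}
We test it with $-\min\{\Psi_0'(\varphi)_-,n\}^5$, which is a nonpositive, nondecreasing Lipschitz function of $\varphi$. The terms with $\Delta\varphi$ and $\sigma$ have a favorable sign. Letting $n\to\infty$, we find
\[
\|\Psi_0'(\varphi)_-\|_6\le\|\mu+\theta_0\varphi\|_6 .
\]
Let $z=1+\delta+\varphi\in[\delta,2+\delta]$ and $\omega=(2+\delta)\vartheta/z\ge\vartheta$. Integration by parts gives
\[
\io\frac{-\Delta\varphi}{z}\,u^2=\io\Big(\frac{2u\nabla u\cdot\nabla\varphi}z-\frac{u^2|\nabla\varphi|^2}{z^2}\Big)\le\|\nabla u\|^2,
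\]
so that $\io\omega(-\Delta\varphi)u^2\le(2+\delta)\vartheta\|\nabla u\|^2$. Where $\omega>1$ we have $\varphi<(2+\delta)\vartheta-1-\delta<1$, and hence $\Psi_0'(\varphi)\le C$. Therefore \eqref{mu0} yields, a.e.\ in $\Omega$,
\[
(1-\omega)(-\Delta\varphi)\le(1-\vartheta)\chi\sigma+C\big(1+|\mu|+\Psi_0'(\varphi)_-\big).
\]
We multiply by $u^2$, integrate, add the preceding estimate and multiply by $\chi$. This proves \eqref{one}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Put $\Lambda(t)=1+\|\mu(t)\|_6^{4/3}$, so that $\Lambda\in L^{3/2}(0,T)$. By \eqref{form},
\begin{equation}\label{gest}
\io gu^2\le\varepsilon\|\nabla u\|^2+C_\varepsilon\Lambda\|u\|^2 .
\end{equation}

\step{Step 1. The $L^p$ estimate.}
Let $p\in(1,2]$ and $\kappa>\kappa_p$. Recall that $\kappa>0$. Taking $\vartheta$ slightly below $\min\{1,2/(p|\chi|)\}$ and then $\delta$ small, we achieve
\[
(p-1)(1-\vartheta)\chi^2\le p\kappa,\qquad (2+\delta)\vartheta|\chi|<4/p .
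\]
Insert \eqref{one} into \eqref{ren} with $q=p$. Since $\sigma u^2\le\sigma^2\sigma_n^{p-1}$, the first two terms on the right of \eqref{one} are absorbed, and part of the dissipation is left. By \eqref{gest}, Gronwall's lemma and the limit $n\to\infty$,
\begin{equation}\label{Lp}
\operatorname*{ess\,sup}_{s<t<T}\|\sigma(t)\|_p^p+\int_s^T\|\sigma^{p/2}\|_{H^1}^2\le C\|\sigma(s)\|_p^p .
\end{equation}
The right-hand side is finite for a.e.\ $s$, because $\sigma\in L^2(0,T;L^2)$.

\step{Step 2. A criterion for boundedness.}
We claim that if $\sigma\in L^\infty(t_0,t_1;L^p)$ for some $p>\frac32$, then $\sigma$ is bounded on $\Omega\times(t_0',t_1)$ for every $t_0'>t_0$.

Let $q\ge p$. We use \eqref{ren}, \eqref{one} with $\vartheta=0$, and \eqref{form} with $W=q\chi^2\sigma$ and $W=qg$. Since $4(q-1)/q\ge\frac43$, there are $a\ge1$ and $C$, independent of $q$ and $n$, with
\[
Y(t)+\frac13\int_s^t\|\nabla u\|^2\le Y(s)+Cq^a\int_s^t\Lambda Y .
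\]
Set $M(q,\tau)=\|\sigma\|_{L^{3q}(\tau,t_1;L^q)}$, so that $\|Y\|_{L^3(\tau,t_1)}\le M(q,\tau)^q$. We average the inequality over $s\in(\tau,\tau')$, use the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{22/3}_tL^{22/9}_x$, and let $n\to\infty$. The result is
\[
M\big(\tfrac{11}9q,\tau'\big)\le\Big[C\Big(q^a+\frac1{\tau'-\tau}\Big)\Big]^{1/q}M(q,\tau),\qquad t_0\le\tau<\tau'\le t_0' .
\]
Iteration with $q_j=(\frac{11}9)^jp$ and $\tau_j=t_0'-2^{-j}(t_0'-t_0)$ proves the claim.

If $t_0=0$ and $\sigma_0$ is bounded, we take $s=0$ instead. This gives $M(\frac{11}9q,0)\le(Cq^a)^{1/q}\max\{\|\sigma_0\|_\infty,M(q,0)\}$, so $\sigma$ is bounded down to $t=0$.

\step{Step 3. Proof of (1).}
If $\kappa>\kappa_{3/2}$, then $\kappa>\kappa_p$ for some $p\in(\frac32,2]$. We apply \eqref{Lp} at a time $s<\tau/2$ with $\|\sigma(s)\|^2\le\frac2\tau\|\sigma\|^2_{L^2(0,T;L^2)}$, or at $s=0$ if $\sigma_0$ is bounded. Step 2 then bounds $\sigma$. Lemma \ref{Lren} with $q=2$ and large $n$ gives $\sigma\in L^2(\tau,T;H^1)$.

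Testing \eqref{mu0} with truncations of $\Psi_0'(\varphi)^5$ gives $\|\Psi_0'(\varphi)\|_6\le\|\chi\sigma+\mu+\theta_0\varphi\|_6$. The remaining assertions follow from this and elliptic regularity.

\step{Step 4. Proof of (2).}
By \eqref{Lp}, $\sigma\in L^\infty(\tau,T;L^p)$ and $\|\sigma\|_{3p}^p\in L^1(\tau,T)$ for each $\tau>0$. Take $q=3p$ and $\vartheta=0$. Young's inequality gives
\[
(q-1)\chi^2\sigma\sigma_n^q\le q\kappa\sigma^2\sigma_n^{q-1}+C\sigma_nu^2 .
\]
By \eqref{ren}, \eqref{one}, \eqref{gest} and \eqref{form} with $W=\sigma_n$, we obtain
\[
Y(t)\le Y(s)+C\int_s^t\big(\Lambda Y+Y^{1+\frac2{2q-3}}\big).
\]
Comparison with the corresponding ODE gives $c_0>0$, independent of $n$ and $s$, such that $Y(t)\le C\|\sigma(s)\|_q^q$ as long as $t-s\le c_0\|\sigma(s)\|_q^{-2q/(2q-3)}$. By Step 2, the interior of this time interval contains no singular time. So if $t_*\in\Sigma$, then for a.e.\ $s<t_*$,
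\[
\|\sigma(s)\|_{3p}^p\ge C^{-1}(t_*-s)^{\frac12-p},\qquad\text{whence}\qquad
\int_{t_*-r}^{t_*}\|\sigma\|_{3p}^p\ge C^{-1}r^{\frac32-p}.
\]
For a locally integrable function $F\ge0$ and $0<d<1$, the set of $t$ with $\limsup_{r\to0}r^{-d}\int_{t-r}^{t+r}F>0$ is $\mathcal H^d$-null \cite[Section 2.4.3]{EG}. Hence $\mathcal H^{3/2-p}(\Sigma)=0$. \hfill$\square$

\section{The Stirring Scheme and its Uniform Estimates}\label{S4}

From now on (H1)--(H5) hold, $\lambda_0\in(0,\frac13)$ and $x_*\in\Omega$ are fixed, and $\lambda:=\kappa/\chi^2\le\lambda_0$. Until Section \ref{S52} we regard $\vv$ as given and ignore \eqref{ns}.

\subsection{The scheme}

The following local result is proved in Appendix \ref{A2}.

\begin{lemma}\label{Lloc}
Let $\vv$ be smooth and divergence-free on $\overline\Omega\times[0,\infty)$, and let it vanish near $\partial\Omega$. Let $\varphi_0,\sigma_0\in C_c^\infty(\Omega)$ with $|\varphi_0|<1$ and $\sigma_0\ge0$. Then \eqref{ch}--\eqref{sig}, \eqref{bic} has a unique maximal smooth solution on $\overline\Omega\times[0,T_{\max})$, with $|\varphi|<1$ and $\sigma\ge0$. If $T_{\max}<\infty$, then
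\[
\|\sigma\|_\infty+\|\varphi\|_{W^{1,6}}+(1-\|\varphi\|_\infty)^{-1}
\]
is unbounded on $[0,T_{\max})$.
\end{lemma}

In terms of $\rho=\chi^2\sigma$, $c=\chi\varphi$ and $w=\chi(\mu-\Psi'(\varphi))$, the equations become
\begin{subequations}
\begin{align}
&\partial_t\rho+\dv\big(\rho(\vv+\nabla c)\big)-\Delta\rho=\beta\rho-\lambda\rho^2,\qquad -\Delta c=\rho+w,\label{rho}\\
&\partial_tc+\vv\cdot\nabla c=\Delta w+\chi\Delta\Psi'(\varphi)+\chi S,\label{c}
\end{align}
\end{subequations}
with $\dn\rho=\dn c=\dn w=0$.

\step{The reference droplet.}
The condition $\lambda_0<\frac13$ is equivalent to $4\cdot4^{-1/(1-\lambda_0)}>\frac12$. We can therefore fix $a_*\in(4,5)$ and a radial $U_0\in C_c^\infty(B_2)$, with $0\le U_0\le1$ and $U_0=1$ on $B_1$, such that
\[
\delta_0:=4a_*^{-1/(1-\lambda_0)}|B_1|-\frac12\int_{\R^3}U_0>0 .
\]
Let $s_0=(1-a_*^{-1})/(1-\lambda)\in(\frac34,\frac65)$. For $0\le s\le s_0$ define
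\[
J=\big(1-(1-\lambda)sU_0\big)^{\frac1{1-\lambda}},\qquad
X(s,y)=\frac y{|y|}\Big(3\int_0^{|y|}J(s,r)r^2\,\dd r\Big)^{\frac13}.
\]
The map $X(s,\cdot)$ is a smooth diffeomorphism of $\R^3$ with Jacobian $J\le1$, and it is linear on $B_1$. Define $U$ and $\Phi$ by
\[
U(s,X(s,y))=\frac{U_0(y)}{1-(1-\lambda)sU_0(y)},\qquad \Phi=\Gamma*U .
\]
Since $\partial_sJ=-J\,U\circ X$, Newton's formula for radial potentials gives $\partial_sX=\nabla\Phi\circ X$. As $\partial_s(U\circ X)=(1-\lambda)(U\circ X)^2$, it follows that
\begin{equation}\label{U}
\partial_sU+\dv(U\nabla\Phi)=-\lambda U^2 .
\end{equation}
The function $U(s)$ is supported in $B_2$, and its $C^2$ norm is bounded in terms of $\lambda_0$. Moreover, $U(s_0)=a_*$ on a ball $B_*\subset B_1$ of volume $a_*^{-1/(1-\lambda)}|B_1|$. Thus
\begin{equation}\label{gain}
4|B_*|\ge\frac12\int_{\R^3}U_0+\delta_0 .
\end{equation}

\step{The scales.}
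We shall choose first $\nu\in(0,1]$, then $\chi$, and last a large integer $k_0$. The letters $K,K_1,K_2$ denote constants that depend only on $\lambda_0$ and $\Omega$. Constants $C$ may depend also on $\nu$, $\chi$, $x_*$ and the structural functions, but not on $k_0$ or on the stage. The symbol $o(1)$ denotes a quantity that tends to zero as $k_0\to\infty$, uniformly in time and in the stage.

For $k\ge k_0$ put
\[
r_k=2^{-k},\qquad A_k=\nu^{-1}r_k^{-2},\qquad \epsilon_k=k^{-6},\qquad x_k=x_*+\sum_{j\ge k}2\epsilon_j^{-18}r_j\,\bm e_1,
\]
\[
t_{k_0}=0,\qquad t_{k+1}=t_k+\frac{s_0+\epsilon_k^{200}+\epsilon_k^8}{A_k},\qquad T=\lim_{k\to\infty}t_k .
\]
We call $[t_k,t_{k+1}]$ the $k$-th \emph{stage}. On it,
\begin{equation}\label{Tt}
\tfrac16\le A_k(T-t)\le2 .
\end{equation}
Define the droplets $D_k$ and the tolerances $a_k$ by
\[
D_k(x)=A_kU_0\Big(\frac{x-x_k}{r_k}\Big),\qquad a_{k_0}=0,\qquad a_k=\epsilon_kA_k\quad(k>k_0).
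\]
For large $k_0$ the sequence $a_k$ is increasing. Our goal is to arrange, for every $k\ge k_0$, that
\begin{equation}\tag{I$_k$}
\|\rho(t_k)-D_k\|_\infty\le a_k .
\end{equation}

Let $N=10^4$. We call $\vv$ \emph{admissible} on the $k$-th stage if it is smooth and divergence-free, vanishes for $t$ near $t_k$ and $t_{k+1}$, is supported in the ball of radius $k^Nr_k$ about $x_*$, and satisfies
\begin{equation}\label{adm}
|\operatorname{supp}\vv(t)|\le r_k^3,\qquad |\vv|+r_k|\nabla\vv|+r_k^2|\nabla^2\vv|+r_k^2|\partial_t\vv|\le k^Nr_k^{-1}.
\end{equation}

\step{The initial data.}
Fix $\zeta_0\in C_c^\infty(\Omega)$ equal to $1$ near $x_*$. For large $k_0$, $\zeta_0=1$ on all the balls just mentioned. We take
\[
\rho(0)=D_{k_0},\qquad c(0)=\zeta_0\,(\Gamma*D_{k_0}).
\]
Then (I$_{k_0}$) holds. The function $w(0)=-\Delta c(0)-D_{k_0}$ only involves $\Gamma*D_{k_0}$ on the support of $\nabla\zeta_0$. Since $\|D_{k_0}\|_1\le Cr_{k_0}$, we have
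\begin{equation}\label{w0}
\|w(0)\|+|\overline{c(0)}|\le Cr_{k_0}=o(1).
\end{equation}

\subsection{Uniform estimates}

\begin{proposition}\label{P1}
There is $K_1$ such that the following holds if $|\chi|\ge K_1/\nu$ and $k_0$ is large. Let $k\ge k_0$, and let $\vv$ be admissible on the stages $k_0,\dots,k$. Suppose that the solution exists on $[0,t_k]$ and satisfies {\rm(I$_j$)} for $k_0\le j\le k$. Then it exists on $[0,t_{k+1}]$, and on this interval
\begin{equation}\label{B}
\|\varphi\|_\infty\le\frac12,\qquad \sup_t\|w\|^2+\int_0^{t_{k+1}}\|w\|_{H^2}^2=o(1).
\end{equation}
Moreover, on the $k$-th stage,
\begin{gather}
\rho\le5A_k,\qquad \|\rho\|_{3/2}\le C,\qquad \|\rho\|+\|\Delta c\|+\|\nabla c\|_6\le Cr_k^{-1/2},\label{Bk}\\
\|\min\{\rho,2a_k\}\|=o(1)\,r_k^{-1/2}.\label{Blow}
\end{gather}
\end{proposition}

\begin{proof}
We use a continuity argument. Let $[0,t^*)\subset[0,t_{k+1}]$ be the largest interval on which the solution exists and
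\begin{equation}\label{boot}
\|\varphi(t)\|_\infty\le\tfrac12,\qquad \|w(t)\|\le1,\qquad \int_0^t\|w\|_\infty^2\le1 .
\end{equation}
These inequalities are strict at $t=0$, by \eqref{w0} and the estimate \eqref{cosc} below, which at $t=0$ only uses $\rho(0)=D_{k_0}$ and \eqref{w0}. We improve them on $[0,t^*)$.

\step{Step 1. Upper bound and level sets.}
Let $g(t)=b^*+\|w(t)\|_\infty$. Then $\int_0^{t^*}g\le b^*T+T^{1/2}=o(1)$. By \eqref{rho},
\[
\partial_t\rho+(\vv+\nabla c)\cdot\nabla\rho-\Delta\rho\le(1-\lambda)\rho^2+g\rho .
\]
For $0<\varkappa\le1$, the solution of $a'=\varkappa a^2+ga$ with a positive value at time $t'$ is
\begin{equation}\label{ode}
a(t)=e^{\int_{t'}^tg}\Big(\frac1{a(t')}-\varkappa\int_{t'}^te^{\int_{t'}^sg}\,\dd s\Big)^{-1}.
\end{equation}
Take $\varkappa=1-\lambda$ and $a(t_j)=(1+\epsilon_j)A_j$. The comparison principle and the definition of $s_0$ give $\rho\le(a_*+o(1))A_j\le5A_j$ on the $j$-th stage.

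Next let $\mathfrak a_j$ solve $\mathfrak a_j'=\mathfrak a_j^2+g\mathfrak a_j$ with $\mathfrak a_j(t_j)=a_j$. Since $a_j(T-t_j)\le2\epsilon_j$, \eqref{ode} shows that $\mathfrak a_j\le2a_j$ on the whole of $[t_j,t^*)$. The function $z=\rho-\mathfrak a_j$ solves
\[
\partial_tz+\dv\big(z(\vv+\nabla c)\big)-\Delta z=\beta\rho-\lambda\rho^2+\mathfrak a_j(\rho+w)-\mathfrak a_j' .
\]
Where $z>0$, the right-hand side is at most $(\mathfrak a_j+b^*)z$. Let $E_j=(\rho-\mathfrak a_j)_+$. Kato's inequality gives, for every smooth $\omega\ge0$ that is constant near $\partial\Omega$,
\begin{equation}\label{level}
\ddt\io E_j\omega\le\io E_j\big(\Delta\omega+(\vv+\nabla c)\cdot\nabla\omega\big)+(2a_j+b^*)\io E_j\omega .
\end{equation}
By (I$_j$), $E_j(t_j)\le D_j$. For $\omega=1$ the velocity disappears from \eqref{level}, and we obtain
\begin{equation}\label{mass}
\io(\rho(t)-2a_j)_+\le\io E_j(t)\le2\io D_j\le K\nu^{-1}r_j,\qquad t_j\le t<t^* .
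\end{equation}

\step{Step 2. Boundedness of the signal.}
On the $j$-th stage we cut $\rho$ into layers, $\rho=\sum_{i=k_0}^j\rho_i$, where
\[
\rho_i=\min\{(\rho-2a_i)_+,\ 2a_{i+1}-2a_i\}\quad(i<j),\qquad \rho_j=(\rho-2a_j)_+ .
\]
By Step 1,
\[
\|\rho_i\|_1\le K\nu^{-1}r_i\quad(i\le j),\qquad \|\rho_i\|_\infty\le8\epsilon_i\nu^{-1}r_i^{-2}\quad(i<j),\qquad \|\rho_j\|_\infty\le5\nu^{-1}r_j^{-2}.
\]
Since $\sum_i\epsilon_i^{1/3}=\sum_ii^{-2}<\infty$, it follows that
\[
\|\rho\|_{3/2}\le\sum_{i\le j}\|\rho_i\|_1^{2/3}\|\rho_i\|_\infty^{1/3}\le\frac K\nu,\qquad
\sum_{i<j}\|\rho_i\|\le C\epsilon_{k_0}^{1/2}r_j^{-1/2},\qquad \|\rho_j\|\le Cr_j^{-1/2}.
\]
Together with \eqref{ell} and $\|w\|\le1$, this proves \eqref{Bk} and \eqref{Blow} on the $j$-th stage. We apply \eqref{green} to each term of $c-\overline c=\sum_i\mathcal N\rho_i+\mathcal Nw$. For a suitable $K_1$ this gives
\begin{equation}\label{cosc}
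\|c-\overline c\|_\infty\le\frac{K_1}{4\nu}\le\frac{|\chi|}4 .
\end{equation}
Since $S$ is bounded, $|\overline\varphi|\le|\overline{\varphi_0}|+CT=o(1)$. Hence $\|\varphi\|_\infty\le\frac14+o(1)$.

\step{Step 3. The Cahn--Hilliard correction.}
We differentiate $w=-\Delta c-\rho$ in time and test with $w$. By \eqref{rho}, \eqref{c} and the boundary conditions,
\begin{align*}
\frac12\ddt\|w\|^2+\|\Delta w\|^2
&=-\big(\chi\Delta\Psi'(\varphi)+\chi S-\vv\cdot\nabla c+\rho,\ \Delta w\big)\\
&\quad-\big(\rho(\vv+\nabla c),\nabla w\big)-(\beta\rho-\lambda\rho^2,w).
\end{align*}
On the $j$-th stage, \eqref{adm} gives $\|\vv\|_3\le j^N$. Since $|\varphi|\le\frac12$, \eqref{ell} and \eqref{Bk} yield
\begin{gather*}
\|\Delta\Psi'(\varphi)\|\le C\big(\|\Delta c\|+\|\nabla c\|_4^2\big)\le Cr_j^{-1/2},\qquad
\|\vv\cdot\nabla c\|\le\|\vv\|_3\|\nabla c\|_6\le Cj^Nr_j^{-1/2},\\
\|\rho(\vv+\nabla c)\|_{6/5}\le\|\rho\|\|\vv\|_3+\|\rho\|_{3/2}\|\nabla c\|_6\le Cj^Nr_j^{-1/2},\qquad
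\|\beta\rho-\lambda\rho^2\|_1\le Cr_j^{-1}.
\end{gather*}
As $\|w\|\le1$, we have $\|w\|_{H^2}\le C(\|\Delta w\|+1)$ and $\|w\|_\infty\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4}\le C\|w\|_{H^2}^{3/4}$. Young's inequality now gives
\[
\ddt\|w\|^2+\|\Delta w\|^2\le C\big(j^{2N}r_j^{-1}+r_j^{-8/5}\big).
\]
The $j$-th stage has length at most $Cr_j^2$. Using \eqref{w0}, we conclude that
\[
\sup_{t<t^*}\|w\|^2+\int_0^{t^*}\|w\|_{H^2}^2\le o(1)+C\sum_{j\ge k_0}\big(j^{2N}r_j+r_j^{2/5}\big)=o(1).
\]

All the inequalities in \eqref{boot} have been strictly improved, and the quantity in Lemma \ref{Lloc} is bounded on $[0,t^*)$. Hence $t^*=t_{k+1}$, and the solution exists on $[0,t_{k+1}]$.
\end{proof}

\section{Finite-Time Collapse}\label{S5}

\subsection{Reproduction of the droplet}

\begin{proposition}\label{P2}
There is $\nu\in(0,1]$, depending only on $\lambda_0$ and $\Omega$, such that the following holds if $|\chi|\ge K_1/\nu$ and $k_0$ is large. Let $k\ge k_0$, and suppose that $\vv$ is admissible on the stages before the $k$-th, that the solution exists on $[0,t_k]$, and that {\rm(I$_j$)} holds for $k_0\le j\le k$. Then there is an admissible velocity on the $k$-th stage for which {\rm(I$_{k+1}$)} holds.
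\end{proposition}

\begin{proof}
Write $\epsilon=\epsilon_k$ and rescale by
\[
y=\frac{x-x_k}{r_k},\quad s=A_k(t-t_k),\quad (\trho,\tw,\widetilde\beta)=\frac{(\rho,w,\beta)}{A_k},\quad \tc=\nu c,\quad \tv=\nu r_k\vv .
\]
In this proof, norms and integrals are taken over $\Omega_k=r_k^{-1}(\Omega-x_k)$. Equation \eqref{rho} becomes
\begin{equation}\label{resc}
\partial_s\trho+\tv\cdot\nabla\trho-\nu\Delta\trho=-\dv(\trho\nabla\tc)+\widetilde\beta\trho-\lambda\trho^{\,2},\qquad -\Delta\tc=\trho+\tw .
\end{equation}
Put $s_1=s_0+\epsilon^{200}$ and $s_2=s_1+\epsilon^8$, so that the stage is $[0,s_2]$. The velocity will vanish outside $(s_0,s_1)$. For every admissible choice, Proposition \ref{P1} gives on $[0,s_2]$
\begin{equation}\label{rb}
0\le\trho\le5,\qquad \|\trho\|+\|\nabla\tc\|_6\le C,\qquad \|\tw\|+\|\widetilde\beta\|_\infty+\int_0^{s_2}\|\tw\|_\infty=o(1).
\end{equation}
In Steps 1 and 2 we apply it with $\tv=\bm0$. By uniqueness, the later choice of $\tv$ does not change the solution on $[0,s_0]$. We use the parameters
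\[
L=\epsilon^{-18},\qquad H=\epsilon^{18},\qquad \ell=\epsilon^{19},\qquad \gamma=\epsilon^{72},
\]
and we note that $1/\epsilon$ is an integer. In the new variables $D_{k+1}/A_k$ is
\[
V(y)=4U_0(2(y-y_*)),\qquad y_*=-2L\bm e_1 .
\]
Thus $0\le V\le4$, $V$ is supported in $y_*+B_1$, and $\int V=\frac12\int U_0$.

\step{Step 1. Aggregation.}
Let $e=\trho-U$ on $[0,s_0]$. By (I$_k$), $|e(0)|\le\epsilon$ on $B_2$, and outside $B_2$ we have $0\le e(0)=\trho(0)\le a_k/A_k$. Hence $\|e(0)\|=o(1)$ by \eqref{Blow}. We subtract \eqref{U} from \eqref{resc}, test with $e$, and drop the diffusive and logistic terms, which have a good sign:
\[
\frac12\frac{\dd}{\dd s}\|e\|^2\le\nu(\Delta U,e)+\frac12\int(\trho+\tw)e^2+\int U(e+\tw)e-\int e\,\nabla U\cdot\nabla(\tc-\Phi)+(\widetilde\beta\trho,e).
\]
Let $\widetilde\zeta_0(y)=\zeta_0(x_k+r_ky)$. Its derivatives are supported where $|y|$ is of order $r_k^{-1}$, so $\|\Delta(\widetilde\zeta_0\Phi)+U\|\le Cr_k^{3/2}$. Applying \eqref{ell} to $\tc-\widetilde\zeta_0\Phi$, we find
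\[
\|\nabla(\tc-\Phi)\|_{L^6(B_2)}\le K\|e\|+o(1).
\]
Therefore $\frac{\dd}{\dd s}\|e\|^2\le(K+\|\tw\|_\infty)\|e\|^2+K\nu^2+o(1)$. For large $k_0$, Gronwall's lemma gives
\begin{equation}\label{close}
\|e(s_0)\|\le K_2\nu .
\end{equation}
Since $K_2$ does not depend on $\nu$ or $\chi$, we may now fix $\nu\in(0,1]$ so that
\begin{equation}\label{nu}
\frac{16K_2^2\nu^2}{(a_*-4)^2}\le\frac{\delta_0}2 .
\end{equation}

The material to be rearranged is $E=(\trho(s_0)-2\epsilon)_+$. It is bounded by the value at $s_0$ of $\widetilde E=E_k/A_k$. By \eqref{mass} and \eqref{rb}, $\widetilde E$ is bounded in $L^1\cap L^\infty$ on $[0,s_0]$. Let $\omega=\omega_1(y/L)$, where $\omega_1\ge0$ is smooth, vanishes on $B_{1/2}$, and equals $1$ outside $B_1$. Then $\int\widetilde E(0)\omega=0$, and \eqref{level} gives
\[
\frac{\dd}{\dd s}\int\widetilde E\omega\le\frac CL\big(\|\widetilde E\|_1+\|\widetilde E\|_{6/5}\|\nabla\tc\|_6\big)+C\int\widetilde E\omega .
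\]
Consequently,
\begin{equation}\label{Eloc}
0\le E\le5,\qquad \int E\le C,\qquad \int_{|y|\ge L}E\le C\epsilon^{18}.
\end{equation}

\step{Step 2. Sorting the material.}
Tile $[-L,L]^3$ by $M=(2L/\ell)^3$ open cubes $Q_i$ of side $\ell$. Let $Q_i'$ be the concentric cube of side $(1-3\gamma)\ell$, and put $m_i=\int_{Q_i'}E\le5\ell^3$. Since $\gamma L^3=\epsilon^{18}$, \eqref{Eloc} gives
\begin{equation}\label{rest}
\Big\|E-\sum_iE\mathbf 1_{Q_i'}\Big\|_1\le C\epsilon^{18},\qquad \sum_im_i\le C .
\end{equation}
Call $Q_i$ \emph{dense} if $m_i\ge4\ell^3$. If $Q_i\subset B_*$ is not dense, the mean of $\trho(s_0)$ over $Q_i$ is at most $4+o(1)$, whereas $U(s_0)=a_*$ there. Hence $\int_{Q_i}e(s_0)^2\ge\frac14(a_*-4)^2\ell^3$. By \eqref{close} and \eqref{nu}, such cubes have total volume at most $\delta_0/8$. The cubes contained in $B_*$ have total volume $|B_*|-o(1)$. Using \eqref{gain}, we obtain
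\begin{equation}\label{supply}
\sum_{Q_i\text{ dense}}m_i\ge4\Big(|B_*|-\frac{\delta_0}8-o(1)\Big)\ge\int V+\frac{\delta_0}4 .
\end{equation}

We now assign a destination to each cube. A \emph{cell} is a cube of side $H$, divided into $\epsilon^{-3}$ \emph{slots} of side $\ell$. The \emph{droplet cells} are the $8H^{-3}$ cells that tile $y_*+[-1,1]^3$. The \emph{waste cells} are $[2L+jH,2L+(j+1)H]\times[0,H]^2$ for $0\le j<M$. List the cubes $Q_i$ by nonincreasing height $y_3$. List the droplet cells, and the slots of each cell, by nondecreasing height.

Say that a droplet cell $P$ is \emph{full} once the masses $m_i$ assigned to it add up to at least $\int_PV$. We go through the cubes in order. If $Q_i$ is dense and some droplet cell is not full, we assign $Q_i$ to the first free slot of the first such cell. Otherwise we assign it to a slot of a waste cell that has not yet been used. We write $P_i$ for the cell that receives $Q_i$.

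A droplet cell never runs out of slots, because $\epsilon^{-3}$ dense cubes carry mass at least $4H^3\ge\int_PV$. It receives at most $\int_PV+5\ell^3$. Finally, all droplet cells become full. Otherwise every dense cube would have gone to a droplet cell, so the dense cubes would have total mass at most $\int V+40\epsilon^3$, contrary to \eqref{supply}.

Consider the function
\[
W=\sum_im_iH^{-3}\mathbf 1_{P_i}.
\]
On a droplet cell it differs from the mean of $V$ by at most $5\epsilon^3$. On a waste cell it is at most $5\epsilon^3$, and elsewhere $W=V=0$. Since $V$ is Lipschitz continuous,
\begin{equation}\label{WV}
\|W-V\|_\infty\le C\epsilon^3 .
\end{equation}

\step{Step 3. The flow.}
During $[s_0,s_1]$ we translate the cubes to their slots one at a time, in the order of the list. Each cube is lifted vertically to height $2L$, carried horizontally until it is above its slot, and lowered. The moving open cube never meets another cube. Indeed, the cubes that were above it have already left, all cubes at rest lie in $|y_3|\le L$, and each column of slots is filled from the bottom up.

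Each of the $3M$ legs takes the time $\epsilon^{200}/(3M)$. It is traversed with a fixed smooth monotone profile that is constant near the end points. Let $z_i(s)$ be the center of the $i$-th cube. Put $Q=(-\frac12,\frac12)^3$, and choose $\zeta\in C_c^\infty(Q)$ with $\zeta=1$ on $(1-\gamma)Q$ and $|\nabla^j\zeta|\le C\gamma^{-j}$ for $j\le3$. While the $i$-th cube is moving, we set
\[
\tv(y,s)=\frac12\operatorname{curl}\Big[\zeta\Big(\frac{y-z_i(s)}\ell\Big)\,z_i'(s)\times(y-z_i(s))\Big].
\]
This field is smooth and divergence-free. It equals $z_i'(s)$ on $z_i(s)+(1-\gamma)\ell Q$ and vanishes outside the moving cube.

We have $M=8\epsilon^{-111}$, and all paths lie in $|y|\le C\epsilon^{-93}$. Thus $|z_i'|\le C\epsilon^{-404}$ and $|z_i''|\le C\epsilon^{-715}$, while $\gamma\ell=\epsilon^{91}$. It follows that
\[
|\tv|+|\nabla\tv|+|\nabla^2\tv|+|\partial_s\tv|\le C\epsilon^{-1000}=Ck^{6000}.
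\]
So the velocity is admissible for large $k_0$, and \eqref{rb} holds for the resulting solution.

\step{Step 4. The state after stirring.}
Let $\mathcal S$ be the solution operator from $s_0$ to $s_1$ of
\begin{equation}\label{pass}
\partial_su+\tv\cdot\nabla u=\nu\Delta u,\qquad \dn u=0 .
\end{equation}
It preserves positivity and mass, and it is a contraction in $L^\infty$. Let $d$ be the difference between $\trho$ and the solution of \eqref{pass} that starts from $\trho(s_0)$. Then
\[
\frac12\frac{\dd}{\dd s}\|d\|^2+\nu\|\nabla d\|^2=(\trho\nabla\tc,\nabla d)+(\widetilde\beta\trho-\lambda\trho^{\,2},d).
\]
By \eqref{rb}, $\|\trho\nabla\tc\|\le\|\trho\|_3\|\nabla\tc\|_6\le C$ and $\|\widetilde\beta\trho-\lambda\trho^{\,2}\|\le C$. Therefore
\begin{equation}\label{d}
\|\trho(s_1)-\mathcal S\trho(s_0)\|\le C(s_1-s_0)^{1/2}=C\epsilon^{100}.
\end{equation}

Next, choose $\psi\in C_c^\infty((1-\gamma)Q)$ with $0\le\psi\le1$, $\psi=1$ on $(1-3\gamma)Q$ and $|\Delta\psi|\le C\gamma^{-2}$. Put $\psi_i=\psi((y-z_i(s))/\ell)$. By construction, $\partial_s\psi_i+\tv\cdot\nabla\psi_i=0$ on all of $[s_0,s_1]$. If $u_i$ solves \eqref{pass} with $u_i(s_0)=E\mathbf 1_{Q_i'}$, then
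\[
\frac{\dd}{\dd s}\int u_i\psi_i=\nu\int u_i\Delta\psi_i\ge-C(\gamma\ell)^{-2}m_i=-C\epsilon^{-182}m_i .
\]
Hence all but $C\epsilon^{18}m_i$ of the mass $m_i$ of $u_i(s_1)$ lies in $P_i$. The cells have diameter $\sqrt3\,\epsilon^{18}$. Summing over $i$ and using \eqref{rest}, we find
\begin{equation}\label{weakclose}
\Big|\int(\mathcal SE-W)\xi\Big|\le C\epsilon^{18}\big(\|\xi\|_\infty+\|\nabla\xi\|_\infty\big)\qquad\text{for all }\xi\in C^1(\overline{\Omega_k}).
\end{equation}

\step{Step 5. Smoothing.}
On $[s_1,s_2]$ the fluid is at rest. Let $\mathcal P=e^{\nu\epsilon^8\Delta}$. Duhamel's formula, \eqref{heat} and \eqref{rb} give
\[
\|\trho(s_2)-\mathcal P\trho(s_1)\|_\infty\le C\int_0^{\epsilon^8}(s^{-3/4}+1)\,\dd s\le C\epsilon^2 .
\]
Since $\trho(s_0)=\min\{\trho(s_0),2\epsilon\}+E$, we have
\[
\mathcal P\trho(s_1)-V=\mathcal P\big[\trho(s_1)-\mathcal S\trho(s_0)\big]+\mathcal{PS}\min\{\trho(s_0),2\epsilon\}+\mathcal P(\mathcal SE-W)+(\mathcal PW-V).
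\]
We estimate the four terms in $L^\infty$. The first is at most $C\epsilon^{-6}\epsilon^{100}$, by \eqref{heat} and \eqref{d}. The second is at most $2\epsilon$. For the third, \eqref{heat} gives $\|\mathcal P\xi\|_\infty+\|\nabla\mathcal P\xi\|_\infty\le C\epsilon^{-16}\|\xi\|_1$, so \eqref{weakclose} and duality yield the bound $C\epsilon^2$. The fourth is at most $\|W-V\|_\infty+\nu\epsilon^8\|\Delta V\|_\infty\le C\epsilon^3$, by \eqref{WV}. Altogether, for large $k_0$,
\[
\|\trho(s_2)-V\|_\infty\le2\epsilon_k+C\epsilon_k^2\le4\epsilon_{k+1}=\frac{a_{k+1}}{A_k}.
\]
This is (I$_{k+1}$).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S52}

Let $\nu$ be given by Proposition \ref{P2} and set $\chi_0=K_1/\nu$. For $|\chi|\ge\chi_0$ and large $k_0$, induction produces a smooth velocity and a smooth solution of \eqref{ch}--\eqref{sig} on $\overline\Omega\times[0,T)$. They satisfy (I$_k$), \eqref{adm}, \eqref{B} and \eqref{Bk} for all $k\ge k_0$, and $T=o(1)$.

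\step{Step 1. Properties (1)--(3).}
Property (2) is contained in \eqref{B}. Property (3) follows from \eqref{adm} and \eqref{Tt}. By (I$_k$), $\rho(x_k,t_k)\ge(1-\epsilon_k)A_k\to\infty$, and $x_k\to x_*$. If $\|\rho(t)\|_\infty\le A_k/4$ at some time of the $k$-th stage, comparison with \eqref{ode} would give $\|\rho(t_{k+1})\|_\infty\le A_k$, contradicting (I$_{k+1}$). Hence $A_k/4\le\|\rho(t)\|_\infty\le5A_k$ on that stage, and (1) follows from \eqref{Tt}.

\step{Step 2. The force and the data.}
By \eqref{mu}, $(\mu+\chi\sigma)\nabla\varphi=\nabla\Psi(\varphi)-\Delta\varphi\nabla\varphi$. So \eqref{ns} holds with $P=\Psi(\varphi)$ and
\[
\ff=\partial_t\vv+\vv\cdot\nabla\vv-\dv(2\eta(\varphi)D\vv)+\Delta\varphi\,\nabla\varphi .
\]
On the $k$-th stage, \eqref{B} and \eqref{Bk} give
\[
\|\nabla\varphi\|_6\le Cr_k^{-1/2},\qquad \|\Delta\varphi\|_{3/2}\le C,\qquad \|\Delta\varphi\|_3\le C\big(r_k^{-1}+\|w\|_\infty\big).
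\]
Combining these bounds with \eqref{adm} and H\"older's inequality, we get
\[
\|\ff\|\le Ck^{2N}r_k^{-3/2}+\|w\|_\infty^2,\qquad \|\ff\|_{6/5}\le Ck^{2N}r_k^{-1/2}.
\]
Therefore
\[
\int_0^T\big(\|\ff\|+\|\ff\|_{6/5}^2\big)\le C\sum_{k\ge k_0}k^{4N}r_k^{1/2}+\int_0^T\|w\|_\infty^2=o(1).
\]
Moreover, $\|\sigma_0\|_{4/3}\le Cr_{k_0}^{1/4}$. By \eqref{w0}, $\overline{\varphi_0}=o(1)$ and
\[
\|\nabla c(0)\|^2=(c(0),D_{k_0}+w(0))\le C\big(\|D_{k_0}\|_1+\|w(0)\|\big)=o(1).
\]
The smallness statement thus holds once $k_0$ is large enough.

\step{Step 3. The solution is a weak solution on $[0,T]$.}
On the $k$-th stage, \eqref{adm} and \eqref{Bk} give $\|\vv\|_3\le k^N$, $\|\vv\|\le k^Nr_k^{1/2}$ and
\[
\|\nabla\vv\|+\|\partial_t\vv\|_{6/5}+\|\Delta\varphi\|+\|\sigma\|\le Ck^Nr_k^{-1/2}.
\]
The last bound is square integrable over $(0,T)$. Also $\|\sigma\|_{3/2}\le C$ and $\|\nabla c\|^2=(c,\rho+w)\le C$. Since $|\varphi|\le\frac12$, the function $\Psi'(\varphi)$ is bounded and $\mu=w/\chi+\Psi'(\varphi)\in L^2(0,T;H^1)$. Then \eqref{ch} gives $\partial_t\varphi\in L^2(0,T;(H^1)')$. Testing \eqref{sig} with $\ln(1+\sigma)$, we find
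\[
\ddt\io\big[(1+\sigma)\ln(1+\sigma)-\sigma\big]+\io\frac{|\nabla\sigma|^2}{1+\sigma}\le|\chi|\|\sigma\|\|\Delta\varphi\|+b^*\|\sigma\|^2 .
\]
The right-hand side is integrable. Because $\sqrt{1+\sigma}\in L^4(\Omega\times(0,T))$, we conclude that $\nabla\sigma\in L^{4/3}(\Omega\times(0,T))$. All the regularity requirements of Definition \ref{def} are met, and \eqref{weak} follows by integrating over $(0,t)$ and letting $t\uparrow T$. \hfill$\square$

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{Lcomm}}\label{A1}

We follow the interpolation argument of \cite{AT}. For $0<s<\delta$ let $u_s=e^{(\delta-s)\Delta}u$, $\xi_s=e^{s\Delta}\xi$ and
\[
I(s)=\io u_s\,\bm b\cdot\nabla\xi_s=-\io\xi_s\,\bm b\cdot\nabla u_s .
\]
Then $(r_\delta,\xi)=I(\delta-)-I(0+)$. Since $\bm b$ is divergence-free and vanishes on $\partial\Omega$, integration by parts gives
\[
I'(s)=-\io\big(\Delta u_s\,\bm b\cdot\nabla\xi_s+\Delta\xi_s\,\bm b\cdot\nabla u_s\big)=2\io(D\bm b\,\nabla u_s)\cdot\nabla\xi_s .
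\]
By \eqref{heat}, $|I'(s)|\le C\|\nabla\bm b\|\|u\|\|\xi\|_\infty\,s^{-1/2}(\delta-s)^{-1/2}$. Integrating over $(0,\delta)$ proves the uniform bound. If $u\in H^1(\Omega)$, we use $\|\nabla u_s\|\le\|\nabla u\|$ instead and obtain $\|r_\delta\|_1\le C\delta^{1/2}\|\nabla\bm b\|\|\nabla u\|$. The convergence for $u\in L^2(\Omega)$ follows by density. \hfill$\square$

\subsection{Proof of Lemma \ref{Lloc}}\label{A2}

This is an instance of the standard theory of semilinear parabolic equations \cite{Henry}. Let $\mathcal A=-\Delta$ with Neumann boundary conditions. The problem has the integral form
\begin{align*}
\varphi(t)&=e^{-t\mathcal A^2}\varphi_0+\int_0^te^{-(t-s)\mathcal A^2}\big[\mathcal A(\chi\sigma-\Psi'(\varphi))-\vv\cdot\nabla\varphi+S(\varphi,\sigma)\big]\,\dd s,\\
\sigma(t)&=e^{-t\mathcal A}\sigma_0+\int_0^te^{-(t-s)\mathcal A}\big[-\dv(\sigma(\vv+\chi\nabla\varphi))+\beta(\varphi)\sigma-\kappa\sigma^2\big]\,\dd s .
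\end{align*}
The semigroup $e^{-t\mathcal A^2}$ is analytic on $L^6(\Omega)$, and the domain of $(I+\mathcal A)^{1/2}$ in that space is $W^{1,6}(\Omega)$. Hence
\[
\|(I+\mathcal A)e^{-t\mathcal A^2}u\|_{W^{1,6}}\le Ct^{-3/4}\|u\|_6,\qquad 0<t\le1 .
\]
Combine this with \eqref{heat} and the embedding $W^{1,6}(\Omega)\subset C(\overline\Omega)$. The right-hand sides then define a contraction on a small ball of $C([0,\tau];W^{1,6}(\Omega)\times C(\overline\Omega))$ about the solution of the linear problem. The time $\tau$ depends only on bounds for $\vv$ and for the quantity in the statement at the initial time. This gives existence, uniqueness and the continuation criterion.

The coupling terms are of lower order than $\mathcal A^2\varphi$ and $\mathcal A\sigma$, respectively. Linear parabolic regularity, applied alternately to the two equations and then to their time derivatives, shows that the solution is smooth. The compatibility conditions of all orders hold at $t=0$, because the data and $\vv$ vanish near $\partial\Omega$. Finally, $\sigma\ge0$ by the maximum principle. \hfill$\square$

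\begin{thebibliography}{99}
\small
\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, Ann. of Math. 196 (2022), 415--455.
\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, Anal. PDE 7 (2014), 1179--1234.
\bibitem{BH} J. Bedrossian, S. He, Suppression of blow-up in Patlak--Keller--Segel via shear flows, SIAM J. Math. Anal. 49 (2017), 4722--4766.
\bibitem{BG} Y. Brenier, W. Gangbo, $L^p$ approximation of maps by diffeomorphisms, Calc. Var. Partial Differential Equations 16 (2003), 147--164.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{EG} L. C. Evans, R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.
\bibitem{Fu} M. Fuest, Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening, NoDEA 28 (2021), Paper No. 16.
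\bibitem{GHW1} A. Giorgini, J. He, H. Wu, Global weak solutions to a Navier--Stokes--Cahn--Hilliard system with chemotaxis and mass transport: cross diffusion versus logistic degradation, arXiv:2412.05751.
\bibitem{GHW2} A. Giorgini, J. He, H. Wu, On a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with chemotaxis and mass transport, arXiv:2512.22585.
\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{KSt} K. Kang, A. Stevens, Blowup and global solutions in a chemotaxis-growth system, Nonlinear Anal. 135 (2016), 57--72.
\bibitem{KX} A. Kiselev, X. Xu, Suppression of chemotactic explosion by mixing, Arch. Ration. Mech. Anal. 222 (2016), 1077--1112.
\bibitem{LRS} R. Lasarzik, E. Rocca, G. Schimperna, Weak solutions and weak-strong uniqueness for a Cahn--Hilliard type model with chemotaxis, arXiv:2604.18211.
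\bibitem{LWZ} J. Liu, Y. Wang, T. Zhou, Finite time blowup for Keller--Segel equation with logistic damping in three dimensions, arXiv:2504.12231.
\bibitem{RSS} E. Rocca, G. Schimperna, A. Signori, On a Cahn--Hilliard--Keller--Segel model with generalized logistic source describing tumor growth, J. Differential Equations 343 (2023), 530--578.
\bibitem{Sc} V. Scheffer, A solution to the Navier--Stokes inequality with an internal singularity, Comm. Math. Phys. 101 (1985), 47--85.
\bibitem{Sch} G. Schimperna, On a modified Cahn--Hilliard--Brinkman model with chemotaxis and nonlinear sensitivity, arXiv:2411.12505.
\bibitem{SS} G. Schimperna, A. Segatti, Global attractor for a Cahn--Hilliard-chemotaxis model with logistic degradation, arXiv:2511.11363.
\bibitem{Shn} A. I. Shnirelman, On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid, Math. USSR-Sb. 56 (1987), 79--105.
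\bibitem{TW} J. I. Tello, M. Winkler, A chemotaxis system with logistic source, Comm. Partial Differential Equations 32 (2007), 849--877.
\bibitem{W10} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, J. Differential Equations 248 (2010), 2889--2905.
\bibitem{W20} M. Winkler, Can fluid interaction influence the critical mass for taxis-driven blow-up in bounded planar domains?, Acta Appl. Math. 169 (2020), 577--591.
\end{thebibliography}

\end{document}
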